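\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bd}{\mathbf d}
\newcommand{\bm}{\mathbf m}
\newcommand{\br}{\mathbf r}
\newcommand{\tprod}{\mathop{\prod\nolimits^{\star}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Three Main Terms]{Three Main Terms in the First Moment of Cubic Dirichlet $L$-functions over $\F_q[T]$}
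\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum $L(s,\chi)$ over the cubic residue symbols of $\F_q[T]$ whose modulus is square-free of norm $X=q^{3g+1}$. For every $q\equiv1\bmod 6$ and every $0<s<1$ we obtain main terms of sizes $X$ and $X^{4/3-s}$, which merge at $s=\frac13$. The error term is smaller than both, and is $O(X^{11/24+\epsilon})$ at the central point. We also find a third main term, of size $X^{3(1-s)/4}$. For large $q$ it is visible at the central point, where it has size $X^{3/8}$ and the error term is $O(X^{1/3+c/\log q})$. The proofs use cubic and sextic Gauss sums together, and a vanishing theorem for the homology of an infinite-dimensional Nichols algebra.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup and Main Results}

Fix a prime power $q\equiv1\bmod6$. Sums over polynomials run over monic elements of $\F_q[T]$, the letter $P$ denotes a monic prime, and $|f|=q^{\deg f}$. Let $\fH(3g)$ be the family of cubic residue symbols $\chi_F=\left(\frac{\cdot}{F}\right)_3$ with $F$ square-free of degree $n=3g+1$, where $g\ge1$. With $X=q^n$ and $\zeta_q(s)=(1-q^{1-s})^{-1}$, this family has $X/\zeta_q(2)$ elements. We study
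\[
\mathcal S(s,g)=\sum_{\chi\in\fH(3g)}L(s,\chi).
\]

First moments of cubic $L$-functions were computed over number fields by Friedberg, Hoffstein and Lieman \cite{FHL} and Luo \cite{Luo}, and over $\F_q[T]$ by Chinta and Mohler \cite{CM} and David, Florea and Lal\'in \cite{DFL}. For the family above, David and Meisner \cite[Theorem 1.1]{DM} proved that the mean of $L(s,\chi)$ tends to
\[
M_q(s)=\zeta_q(3s)\prod_P\Big(1-\frac1{|P|^{3s}(|P|+1)}\Big)
\]
when $\frac13<s<1$. At $s=\frac13$ they found $C_qg+O(1)$, where $C_q=\prod_P\big(1-\frac1{|P|(|P|+1)}\big)$. Their error term for $\mathcal S(s,g)$ is at least $X^{4/3-s}$, so it gives no asymptotic formula for $s<\frac13$.

For the analogous smoothed sum over $\mathbb Q(\sqrt{-3})$, Hamdar \cite{Ha} isolated a secondary term, of size $X^{5/6}$ at $s=\frac12$, with error $O(X^{4/5+\epsilon})$ there. Diaconu, Ion, Pa\c sol and Popa \cite{DIPP} obtained the error $O(X^{13/18+\epsilon})$ by a method which applies to global fields. Secondary terms over function fields have also been studied by Hong \cite{Hong}.

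We need two more coefficients to state our results. Write $G(\chi)$ for the Gauss sum of $\chi$. For $\Re s<\frac16$ let
\begin{equation}\label{defS}
S_q(s)=q^{s-\frac13}\sum_{\substack{f=f_1f_3^3,\ 3\mid\deg f\\ f_1\text{ square-free}}}\frac{\overline{G(\chi_{f_1})}}{|f_1|^{2/3}|f|^{1-s}}\prod_{P\mid f}\Big(1+\frac1{|P|}\Big)^{-1}.
\end{equation}
For $q^{-1}<|v|<q^{-1/4}$, with $v_P=v^{\deg P}$ and $p=|P|$, let
\begin{equation}\label{defT}
\mathcal T(v)=\frac{qv(1-v)(1-qv^3)}{(q-v)(1-qv)}\prod_P\frac{\big(1-\frac1p\big)\big(1+v_P+v_P^2-\frac1p(v_P^{-1}+v_P+v_P^4)\big)}{(1+v_P+v_P^2)(1-v_P^4)\big(1-\frac1{pv_P}\big)}.
\end{equation}
The product converges absolutely. For $s<\frac23$ put
\[
T_q(s,g)=\frac14\sum_{\zeta^4=1}\zeta^{-(3g+1)}\,\mathcal T\big(\zeta q^{-3(1-s)/4}\big),
\]
and put $T_q(s,g)=0$ for $s\ge\frac23$. This function of $g$ has period $4$. For $0<s<\frac59$ its mean $\frac14\mathcal T(q^{-3(1-s)/4})$ is strictly negative, since $1-qv$ is then the only negative factor in \eqref{defT}.

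Throughout the paper, implied constants may depend on $q$, $s$ and $\epsilon$.

\begin{thm}\label{thm1}
Let $q\equiv1\bmod6$. The function $S_q(s)$ continues meromorphically to $\Re s<1$. For $0<s<1$, $s\ne\frac13$, and $\epsilon>0$, we have
\begin{equation}\label{main}
\mathcal S(s,g)=\frac{M_q(s)}{\zeta_q(2)}X+\frac{S_q(s)}{\zeta_q(2)}X^{\frac43-s}+T_q(s,g)X^{\frac34(1-s)}+O\big(X^{\theta(s)+\epsilon}\big),
\end{equation}
where
\[
\theta(s)=\max\Big\{\frac{31}{42}-\frac{5s}7,\ \frac{13}{18}-\frac{5s}9,\ \frac{17}{24}-\frac s2,\ \frac{11}{18}-\frac s3,\ \frac12-\frac s5\Big\}.
\]
At $s=\frac13$ the same holds with the first two terms replaced by $(C_qg+C_q')X/\zeta_q(2)$, for a constant $C_q'$.
\end{thm}

\begin{thm}\label{thm2}
There are absolute constants $q_0$ and $c$ such that, for $q\ge q_0$, Theorem \ref{thm1} holds with $\theta(s)+\epsilon$ replaced by
\[
\max\Big\{\frac{31}{42}-\frac{17s}{21},\ \frac7{18}-\frac s9\Big\}+\frac c{\log q}.
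\]
\end{thm}

\begin{cor}\label{cor}
For every $q\equiv1\bmod6$,
\[
\mathcal S(\tfrac12,g)=\frac{M_q(\frac12)}{\zeta_q(2)}X+\frac{S_q(\frac12)}{\zeta_q(2)}X^{5/6}+O(X^{11/24+\epsilon}).
\]
If $q\ge q_0$, the remainder equals $T_q(\frac12,g)X^{3/8}+O(X^{1/3+c/\log q})$.
\end{cor}

Thus the error at the central point is smaller than the square root of the size of the family, for every $q$. Since $\theta(s)<\min(1,\frac43-s)$, the first two terms are separated from the error on the whole interval $(0,1)$. In particular, the change in the error term of \cite{DM} at $s=\frac23$ does not reflect a transition in the moment.

The third term exceeds the error for $0<s<\frac17$ and every $q$, and for $0<s\le\frac12$ and every sufficiently large $q$. In these ranges the exact exponent of the remainder after two terms is therefore $\frac34(1-s)$.

\begin{rem}
We expect $\frac13$ to be the best possible exponent in Corollary \ref{cor}, and to be valid for all $q$. Several polar divisors of our auxiliary series, and the boundary of convergence of our sieve, meet at this exponent. We prove neither that it is optimal nor that it holds for small $q$.
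\end{rem}

\subsection{The Method}

After the functional equation, $\mathcal S(s,g)$ becomes a sum of cubic Gauss sums. Sieving for square-free moduli, as in \cite{Di19,DIPP}, introduces a variable $a$ weighted by $\mu(a)$ times a conjugate cubic Gauss sum. Summing over $a$ trivially stops at $X^{1/2}$. However, this weight is a sextic Gauss sum, so the sum over $a$ has a functional equation of its own. The identity behind this is classical. It is also reflected in the Weyl groupoids of Sawin and Whitehead \cite{SW}, and a related identity is used over number fields in \cite{OAI}. We compare our generating series with a convolution of a cubic and a sextic Kubota series, in the spirit of Diaconu \cite{Di04}. This gives Theorem \ref{thm1}.

For Theorem \ref{thm2} we estimate the same convolution with the perverse sheaves of Sawin \cite{Sa}. Their cohomology is governed by a Nichols algebra \cite{BFS,KS2}. Homological vanishing has been applied to arithmetic sums for large $q$ in \cite{ETW,BDPW,MPPR,ES,Ma}. Here we need a precise vanishing range, and we must also cross the poles which produce the main terms. We do the latter by modifying the sheaves at one prime.

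\subsection{Structure of the paper}
Section \ref{sec2} collects facts about $L$-functions and Gauss sums. Section \ref{sec3} bounds the auxiliary convolution for all $q$, and Section \ref{sec4} improves this for large $q$. Section \ref{sec5} carries out the sieve. Section \ref{sec6} computes the residues and proves both theorems. Theorem \ref{thm1} does not depend on Section \ref{sec4}.

\section{Background on $L$-functions and Gauss Sums}\label{sec2}

\subsection{Cubic Characters}

Let $e_q$ be the standard additive character of $\F_q((1/T))$, which depends on the coefficient of $1/T$. For $\ell\mid6$, let $(\frac\cdot\cdot)_\ell$ be compatible power residue symbols, and let $\chi_\ell$ be the corresponding character of $\F_q^*$. Put $\tau(\chi)=\sum_{\lambda\in\F_q^*}\chi(\lambda)e_q(\lambda/T)$. For monic $a,c$, the reciprocity law reads $(\frac ac)_\ell=\chi_\ell(-1)^{\deg a\deg c}(\frac ca)_\ell$. In particular $\chi_c(a)=\chi_a(c)$.

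All Dirichlet characters below have order dividing $3$. Let $\cL(x,\chi)=\sum_f\chi(f)x^{\deg f}$. If $\chi$ is primitive of conductor $h$, then \cite[Section 2]{DFL}
\begin{equation}\label{FE}
\cL(x,\chi)=\Gamma_\chi(x)\,G(\chi)\,x^{\deg h}\,\cL\big(1/(qx),\overline\chi\big).
\end{equation}
Here $\Gamma_\chi(x)=\frac{1-x}{x(qx-1)}$ if $\chi$ is trivial on $\F_q^*$, and $\Gamma_\chi(x)=1/(\tau(\chi)x)$ otherwise. We have $|G(\chi)|=|h|^{1/2}$, and $G(\chi\chi')=\chi(h')\chi'(h)G(\chi)G(\chi')$ for coprime conductors. For any $\chi$ modulo $N$, the Riemann hypothesis gives
\begin{equation}\label{RH}
(1-qx)\cL(x,\chi)\ll|N|^\epsilon,\qquad\cL(x,\chi)^{-1}\ll|N|^\epsilon\qquad(|x|\le q^{-1/2-\epsilon}).
\end{equation}

\subsection{Kubota Series}

For $\ell\in\{3,6\}$ and monic $r$, define
\[
G_\ell(r,c)=\frac1{|c|}\sum_{a\bmod c}\Big(\frac ac\Big)_\ell e_q\Big(\frac{ra}c\Big),\qquad\Psi_\ell(r;t)=\sum_cG_\ell(r,c)t^{\deg c}.
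\]
Let $\Psi^{(i)}_\ell$ be the part with $\deg c\equiv i\bmod\ell$, and let $[k]\in\{0,\dots,\ell-1\}$ be the residue of $k$. The next lemma is due to Hoffstein \cite{Ho} and Patterson \cite{Pa}. We include a proof because it is often stated only for $q\equiv1\bmod4$.

\begin{lem}\label{kubota}
Let $m=\deg r+1$ and $\varsigma=\chi_\ell(-1)$. Then $(1-qt^\ell)\Psi_\ell^{(i)}(r;t)$ is a polynomial, equal to
\[
t^m\Big((q-1)t^{\ell-[m-2i]}\Psi_\ell^{(i)}(r;t^{-1})+\varsigma^{m(m-i)}\tau(\chi_\ell^{2i-m})(1-t^\ell)\Psi_\ell^{(m-i)}(r;t^{-1})\Big).
\]
\end{lem}

\begin{proof}
For $\vartheta\in\F_q((1/T))$, $m\in\mathbb Z$ and $b\in\F_q^*$, let
\[
\Phi_i(\vartheta,m,b)=\sum\Big(\frac ac\Big)_\ell e_q(b\lambda/T)\,(t/q)^{\deg c}.
\]
The sum is over reduced fractions $a/c=\vartheta+\lambda T^{-m}+O(T^{-m-1})$ with $\lambda\in\F_q$, $c$ monic and $\deg c\equiv i$. Then $\Psi_\ell^{(i)}(r;t)=\sum_\vartheta e_q(r\vartheta)\Phi_i(\vartheta,m,1)$, where $\vartheta$ runs over the span of $T^{-1},\dots,T^{1-m}$. It suffices to prove the lemma for $\Phi_i$, with $\tau(\chi)$ replaced by $\tau_b(\chi)=\overline\chi(b)\tau(\chi)$. We use induction on $m$.

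The symbol is invariant under translation of $a/c$ by polynomials. Hence $\Phi_i=0$ for $m\le0$. For $m\ge1$ we may assume that $\vartheta=0$, or that $\vartheta=\lambda_0T^{-k}+\cdots$ with $\lambda_0\ne0$ and $1\le k<m$. In the second case, reciprocity gives
\[
\Phi_i(\vartheta,m,b)=(t/q)^k\chi_\ell(\lambda_0)^{2i-k}\varsigma^{i(i-k)}\,\Phi_{i-k}(1/\vartheta,m-2k,-\lambda_0^2b),
\]
and this substitution preserves the asserted equation.

Now let $\vartheta=0$. By orthogonality and reciprocity, the sum of $(\frac ac)_\ell$ over monic $a,c$ of degrees $j,d$ is $q^{|d-j|}\varphi_{\min(d,j)}$. Here $\varphi_d$ is the sum of Euler's function over the $\ell$-th powers of degree $d$, so that $\sum_d\varphi_d(t/q)^d=(1-t^\ell)/(1-qt^\ell)$. Separating $\lambda=0$ from $\lambda\neq0$, we get
\[
(1-qt^\ell)\Phi_i=1_{i\equiv0}\big(1-qt^\ell+(q-1)t^{m+\ell-[m]}\big)+1_{i\equiv m}\,\tau_b(\chi_\ell^m)t^m(1-t^\ell).
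\]
If $\ell\mid m$, this says $\Phi_0=1-t^m$. Otherwise $\varsigma^m\tau_b(\chi_\ell^m)\tau_b(\chi_\ell^{-m})=q$. In both cases the equation follows by substitution.
\end{proof}

The Hasse--Davenport relation gives $G_\ell(1,a)=\mu(a)(-\tau(\chi_\ell)/q)^k(\frac{a'}a)_\ell$, where $k=\deg a$. Pellet's formula gives $(\frac{a'}a)_2=\chi_2(-1)^{\binom k2}(-1)^k\mu(a)$. Set $\upsilon=-\overline{\tau(\chi_3)}/\tau(\chi_6)$, so that $|\upsilon|=1$, and define
\[
G'(r,a)=\upsilon^k\chi_2(-1)^{\binom k2}G_6(r,a),\qquad\Psi'(r;z)=\sum_aG'(r,a)z^{\deg a}.
\]
Since $\chi_6=\chi_2\overline\chi_3$, we obtain
\begin{equation}\label{sextic}
G'(1,a)=\mu(a)\overline{G_3(1,a)}.
\end{equation}
For coprime $a,b$ we have $G_3(r,ab)=\overline\chi_a(b)G_3(r,a)G_3(r,b)$ and $G'(r,ab)=\chi_a(b)G'(r,a)G'(r,b)$. We also have $G_3(br,a)=\overline\chi_a(b)G_3(r,a)$, and $G'(b^jr,a)=\chi_a(b)^jG'(r,a)$ for even $j$.

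In a local factor at $P$ we always write $p=|P|$, and \emph{each variable stands for its $\deg P$-th power}. Let $\fg=G_3(1,P)$, so that $|\fg|^2=1/p$. Put $d_l=\sum_kG_3(P^l,P^k)t^k$ and $d'_j=\sum_kG'(P^j,P^k)z^k$. Their coefficients are at most $1$ in absolute value. With $d_{-1}=0$, the usual evaluation of Gauss sums gives
\begin{equation}\label{local}
\begin{gathered}
d_0=1+\fg t,\qquad d_1=1+\overline\fg t^2,\qquad d_l=1-t^3/p+t^3d_{l-3}\quad(l\ge2),\\
d_j'=1+c_jz^{j+1}\quad(j\le4),\qquad d'_j\equiv1\bmod z^5\quad(j\ge4),
\end{gathered}
\end{equation}
where $|c_j|=p^{-1/2}$ and $c_0=-\overline\fg$. Consequently
\begin{gather}
1-t^3/p=d_0-\fg td_1=d_1-\overline\fg t^2d_0=d_2,\label{inv3}\\
1-c_jc_{4-j}z^6=d'_j-c_jz^{j+1}d'_{4-j}\qquad(j=0,2,4).\label{inv6}
\end{gather}

\subsection{Twisted Euler Products}

Define a symmetric pairing modulo $3$ on monomials in $x,y,t,z$, bilinear in the exponents, by
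\[
\langle x,t\rangle=\langle y,t\rangle=\langle t,t\rangle=-1,\qquad\langle x,z\rangle=\langle y,z\rangle=\langle z,z\rangle=1.
\]
The other pairs of variables give $0$. The pairing is compatible with the substitutions $y\mapsto xt^3$ and $z\mapsto xt^2$.

Given local factors $H_P$, we form $\tprod_PH_P$ by expanding the product and multiplying the term with local monomials $(\bm_P)$ by $\prod_{\{P,P'\}}\chi_P(P')^{\langle\bm_P,\bm_{P'}\rangle}$, taken over pairs of distinct primes. This is linear in each factor, so
\begin{equation}\label{sieve}
\tprod_P(H_P+E_P)=\sum_{N\text{ square-free}}\ \tprod_{P\mid N}E_P\star\tprod_{P\nmid N}H_P.
\end{equation}

\section{The Auxiliary Series}\label{sec3}

\subsection{Bounds for the Auxiliary Series}

Let $N$ be square-free, and let $\psi$ be a character modulo $N$ of conductor $h$. Let $r,r'$ divide powers of $N$, with $r'$ a square. Define
\[
\cR=\sum_{f_1,f_2}\psi(f_1f_2)x^{\deg f_1}y^{\deg f_2}\,\Psi_3(f_1f_2r;t)\,\Psi'(f_1^4f_2^4r';z).
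\]
Up to twisting by characters modulo $N$, this is a twisted Euler product. Its factors at $P\mid N$ have the form $d_ld'_j$, and its other factors are
\[
R_P=\sum_{i\ge0}\sigma_id_id'_{4i},\qquad\sigma_i=x^i+x^{i-1}y+\dots+y^i.
\]
With $\tilde z=\upsilon z$, put
\[
\Delta=(1-qt^3)(1-q^2\tilde z^{12})\prod_{\bm\in\{x,y\}\cdot\{1,t\}\cdot\{1,\tilde z^4\}}\big(1-(q\bm)^{12}\big).
\]
For $\xi=(\alpha,\alpha',\beta,\gamma)$, let $\|\cdot\|_\xi$ be the sum of the absolute values of the terms of a power series at $(x,y,t,z)=(q^{-\alpha},q^{-\alpha'},q^{-\beta},q^{-\gamma})$. We write $\xi+\epsilon$ for the shift of all four coordinates. By Cauchy's inequalities, such a shift lets us pass from the supremum on a polydisc to this norm.

We call $\xi$ \emph{admissible with exponents} $(\rho,\rho_3,\rho_6)$ if, for every $\epsilon>0$ and uniformly in the data,
\begin{equation}\label{adm}
\|\Delta\cR\|_{\xi+\epsilon}\ll|h|^\rho|r|^{\rho_3}|r'|^{\rho_6}|Nrr'|^\epsilon.
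\end{equation}
This property is preserved when coordinates increase. By H\"older's inequality it is also preserved under convex combinations.

\begin{prop}\label{propR}
Let $|\beta|,|\gamma|\le\frac12$ and $0\le\rho\le\frac12$. Put $\rho_3=\frac{1-2\beta}4$ and $\rho_6=\frac{1-2\gamma}4$. Then
\[
\big(\tfrac12-\rho+\rho_3+4\rho_6,\ \tfrac12+\rho+\rho_3+4\rho_6,\ \beta,\ \gamma\big)
\]
is admissible with exponents $(\rho,\rho_3,\rho_6)$.
\end{prop}

\subsection{Two Simpler Series}

For characters $\psi,\psi',\psi''$ modulo $N$, let
\begin{multline*}
\cQ=\sum_{F,a}\mu^2(Fa)\psi'(F)\psi''(a)G_3(1,F)G'(1,a)\,t^{\deg F}z^{\deg a}\\
\times\cL(x,\psi\overline\chi_F\chi_a)\,\cL(y,\psi\overline\chi_F\chi_a).
\end{multline*}
We still write $h$ for the conductor of $\psi$. The local factor of $\cQ$ is $Q_P=\sum_i\sigma_i+\fg t-\overline\fg z$.

\begin{lem}\label{compare}
Let $\xi$ have positive coordinates. Put $\alpha_0=\min(\alpha,\alpha')$ and
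\[
\varkappa=\min\big(1+\beta+\gamma,\ \tfrac12+\alpha_0+2\beta,\ 3\alpha_0+3\beta,\ \alpha_0+5\gamma\big).
\]
Suppose that $\rho,\eta\ge0$, $\varkappa>1+\rho+\eta$ and $\beta,\gamma\ge\rho$. If $\|\Delta\cQ\|_\xi\ll|h|^\rho|N|^\eta$ for all $\cQ$, then $\|\Delta\cR\|_\xi\ll|h|^\rho|N|^{\eta+\epsilon}$ for all $\cR$.
\end{lem}

\begin{proof}
By \eqref{local}, the difference $R_P-Q_P=-tz/p+\sum_{i\ge1}\sigma_i(d_id'_{4i}-1)$ has norm $O(p^{-\varkappa})$. Apply \eqref{sieve}, and expand these differences and the factors at $P\mid N$ into monomials. This expresses $\cR$ as a combination of series $\cQ$.

A new prime multiplies the bound for $\cQ$ by at most $p^{\rho+\eta}$, and $\sum_Pp^{\rho+\eta-\varkappa}$ converges. At $P\mid N$, the non-constant terms have norm $O(p^{-\rho})$ and multiply the bound by at most $p^\rho$. So each such prime contributes a bounded factor.
\end{proof}

Let $m_{12}=m_{34}=1$, $m_{14}=m_{23}=-1$ and $m_{13}=m_{24}=0$. For characters $\psi_1,\dots,\psi_4$ modulo $N$, let
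\[
\cW(u_1,\dots,u_4)=\sum_{f_1,\dots,f_4}\mu^2(f_2f_4)\mu(f_4)\prod_{i<j}\chi_{f_i}(f_j)^{m_{ij}}\prod_i\psi_i(f_i)u_i^{\deg f_i},
\]
where $\chi^{-1}$ means $\overline\chi$ and $\chi^0$ means $1$.

\begin{lem}\label{QW}
For $q^{-1/2}\le|x|\le q^\epsilon$, the series $\cQ$ is a linear combination of series $\cW(1/(qx),\zeta xt,y,\zeta'xz)$ of modulus $N$, with $\zeta^3=\zeta'^3=1$. The coefficients have total size $O(|h|^{1/2}|x|^{\deg h}|N|^{2\epsilon})$.
\end{lem}

\begin{proof}
Apply \eqref{FE} to the first $L$-function in each term. The primitive character has conductor $hFa$. Up to characters of $F$ and $a$ modulo $h$, its Gauss sum is $|Fa|\overline{G_3(1,F)}G_3(1,a)$ times a constant of size $|h|^{1/2}$. By \eqref{sextic}, the Gauss sums in $F$ and $a$ cancel and leave $\mu(a)$.

The factor $\Gamma_\chi$ depends only on $\deg F$ and $\deg a$ modulo $3$, which we detect with $\zeta,\zeta'$. The Euler factors at $P\mid N/h$ expand into characters of $F$ and $a$ modulo $P$, with total size $O(|N|^{2\epsilon})$.
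\end{proof}

\subsection{Reflections}

\begin{lem}\label{reflect}
If $\beta\ne\frac13$, then $\|\Delta\cR\|_{(\alpha+\beta,\alpha'+\beta,-\beta,\gamma)}\ll|r|^\beta\|\Delta\cR\|_\xi$, and the same holds for $\cR|_{z=0}$. If $\gamma\ne\frac16$, then $\|\Delta\cR\|_{(\alpha+4\gamma,\alpha'+4\gamma,\beta,-\gamma)}\ll|r'|^\gamma\|\Delta\cR\|_\xi$.
\end{lem}

\begin{proof}
Each coefficient of $\Delta\cR$ in $x,y$ is a polynomial in $t,z$. Split $\Delta\cR$ according to its exponents modulo $3$, and apply Lemma \ref{kubota} to $\Psi_3$. Each piece is then $t^{\deg r}$ times a combination of pieces evaluated at $(xt,yt,1/t,z)$, because $\Delta/(1-qt^3)$ is invariant under this substitution. The multipliers lie in a finite set of rational functions of $t$, whose nonzero poles are on $|t|=q^{1/3}$. They have absolutely convergent Laurent series on $|t|=q^\beta$, which proves the first bound.

For the second bound, first remove the signs $\chi_2(-1)^{\binom k2}$ from the coefficients of $z^k$. This preserves norms and commutes with multiplication by $\Delta$. Then argue in the same way with $\ell=6$ and $(x,y,\tilde z)\mapsto(x\tilde z^4,y\tilde z^4,1/\tilde z)$.
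\end{proof}

\begin{proof}[Proof of Proposition \ref{propR}]
By \eqref{RH}, we have $\|\Delta\cQ\|\ll|N|^\epsilon$ at $(\frac12,\frac12,\frac12,\frac12)+\epsilon$.

Next let $|u_1|,|u_3|\le q^{-1-\epsilon}$ and $|u_2|,|u_4|\le q^{-1/2-\epsilon}$. For fixed $f_1,f_3$, the sum over $f_2,f_4$ in $\cW$ is $\prod_P(1+\phi(P)u_2-\phi'(P)u_4)$, with characters $\phi,\phi'$ modulo $Nf_1f_3$. This is $\cL(u_2,\phi)/\cL(u_4,\phi')$ times a bounded product. Hence $(1-qu_2)\cW\ll|N|^\epsilon$. The coefficients of $\Delta\cQ$ in $t,z$ are polynomials in $x,y$, so Lemma \ref{QW} gives $\|\Delta\cQ\|\ll|h|^{1/2}|N|^\epsilon$ at $(0,1,\frac12,\frac12)+\epsilon$.

Lemma \ref{compare} applies at both points. By convexity, the proposition holds for $\beta=\gamma=\frac12$. The first reflection gives $\beta=-\frac12$, and convexity then gives all $|\beta|\le\frac12$. The second reflection does the same for $\gamma$.
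\end{proof}

\subsection{Individual Coefficients}

The following statement is used only in Section \ref{sec4}.

\begin{lem}\label{fixedk}
Let $|\beta|<\frac12$, $\rho_3=\frac{1-2\beta}4$, $\alpha>\frac16+\rho_3$ and $\alpha'>\frac23+\rho_3$. For every $k$, the coefficient of $z^k$ in $\Delta\cR$ converges absolutely at $(\alpha,\alpha',\beta)$.
\end{lem}

\begin{proof}
First set $z=0$. By symmetry in $x,y$, the point $(\frac56,\frac13,\frac13)$ is admissible with $\rho=\frac14$ and $\rho_3=\frac1{12}$. Using \eqref{inv3}, we can replace the local factors at $P\mid N$ by $1$, and obtain the bound $|N|^{5/12+\epsilon}$ for every twist. Here $\varkappa=\frac32>1+\frac5{12}$. So \eqref{sieve}, now with $E_P=Q_P-R_P$, gives the same bound for $\Delta\cQ$.

Apply \eqref{FE} to both $L$-functions in $\cQ$. As in Lemma \ref{QW}, we get series $\cQ$ with conjugated coefficients, evaluated at $(1/(qx),1/(qy),qxyt)$. This substitution sends $(\frac16,\frac23,\frac12)$ to $(\frac56,\frac13,\frac13)$ and costs $|h|^{1/6}$. It exchanges the factors $1-(qxt)^{12}$ and $1-(qyt)^{12}$ of $\Delta$. The other factors do not vanish when $x,y$ are on the circles in question and $|t|<q^{-1/3}$. Hence $\|\Delta\cQ\|\ll|N|^{7/12+\epsilon}$ at $(\frac16,\frac23,\frac12)+\epsilon$.

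At this point $\varkappa=\frac53>1+\frac7{12}$, so Lemma \ref{compare} applies. Reflection and convexity give the lemma for $k=0$, with a bound $O_N(|r|^{\rho_3+\epsilon})$.

For general $k$, fix the variable $a$ of $\Psi'$, of degree at most $k$. Separate the part $f$ of $f_1f_2$ made of primes dividing $a$. The remaining sum is of the type just treated, with $r$ replaced by $rf$. The sum over $f$ converges because $\alpha,\alpha'>\rho_3$.
\end{proof}

\section{A Cohomological Estimate}\label{sec4}

\subsection{The Bound for Large $q$}

In this section we prove the following.

\begin{prop}\label{propC}
There are absolute constants $q_0,c_1$ such that, for $q\ge q_0$, the bound \eqref{adm} holds with
\[
\xi=(\tfrac12,1,-\tfrac16,\tfrac16),\qquad(\rho,\rho_3,\rho_6)=(\tfrac16,\tfrac16,0),\qquad\epsilon=c_1/\log q.
\]
\end{prop}

Put $\eta=c_0/\log q$, where $c_0$ is a large absolute constant, and take $q$ so large that $\eta$ is small. For $\bd=(d_1,\dots,d_4)\in\mathbb N^4$, write $d=\sum d_i$ and
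\[
\val(\bd)=\tfrac16d_1+\tfrac13d_3+\eta d_4.
\]

\subsection{A Nichols Algebra}

Let $\omega$ be a primitive cube root of unity. Let $b$ be a bicharacter of $\mathbb Z^4=\bigoplus\mathbb Ze_i$, and put $\tilde b(\bd,\bd')=b(\bd,\bd')b(\bd',\bd)$. We assume that
\[
b(e_i,e_i)=-1\quad(i\le3),\qquad b(e_4,e_4)=1,\qquad\tilde b(e_i,e_j)=\omega^{m_{ij}}\quad(i<j).
\]
Thus $Q(\bd):=b(\bd,\bd)=(-1)^{d_1+d_2+d_3}\omega^{(d_1-d_3)(d_2-d_4)}$.

The shuffle product $W*W'$ of two words in the $e_i$ is the sum of their shuffles, with a weight $b(e,e')$ whenever a letter $e$ of $W$ is placed after a letter $e'$ of $W'$. The Nichols algebra $\cB$ is the subalgebra generated by the letters. It is a braided Hopf algebra under deconcatenation. Different choices of $b$ differ by a twist which does not affect the dimensions below, so we take $b(e_4,\cdot)=1$.

Let $\cB_0$ be the part of $\cB$ with $d_4=0$. It is both a subalgebra and a quotient of $\cB$. It is a Nichols algebra of super type $A$ and rank $3$ at a root of unity, so it is finite-dimensional \cite{He}.

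\begin{lem}\label{tor}
The spaces $\Tor_j^{\cB}(\C,\cB_0)$ and $\Tor_j^{\cB}(\cB_0,\C)$ vanish in degree $\bd$ unless $j\le2\val(\bd)+O_\eta(1)$.
\end{lem}

\begin{proof}
\emph{Step 1: decomposition by slopes} (compare \cite{Ne}). Give the letters real weights $\lambda_4=0>\lambda_1,\lambda_3>\lambda_2$, with $\lambda_1,\lambda_2,\lambda_3$ linearly independent over $\mathbb Q$. The slope of a word is the mean weight of its letters. Two words have equal slopes only if their degrees are proportional. We take $\lambda_2$ so negative that the degree $(2,1,0,k)$ has slope less than $\lambda_1$ for all $k\le1/\eta$.

Call a word semistable if none of its prefixes has smaller slope than the word. For a ray $\br$, let $A_\br$ consist of the elements of $\cB$ which involve only semistable words with degree on $\br$. This is a subalgebra. It is a braided Hopf algebra for the part of deconcatenation which stays on $\br$.

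Attach to each word the lower convex hull of the graph of its partial sums of weights. Order these polygons lexicographically by the lengths of their edges, starting from the smallest slope. A shuffle lies above the Minkowski sum of the polygons of its factors, so this order filters the algebra $\cB$.

Take an element of $\cB$ and cut it at the vertices of its largest polygon. The result lies in $\bigotimes_\br A_\br$, since $\cB$ is stable under deconcatenation. Conversely, consider a product of elements of distinct $A_\br$. Its leading part is their concatenation in order of increasing slope, multiplied by the braiding factor. Hence $\operatorname{gr}\cB$ is the braided tensor product of the $A_\br$. Passing to associated graded objects can only increase the dimension of $\Tor$. So the spaces in the lemma are bounded by $\bigotimes\Tor^{A_\br}(\C,\C)$, taken over the rays with $d_4>0$.

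\emph{Step 2: PBW generators.} Filter $A_\br$ by the powers of its augmentation ideal. The associated graded algebra is generated by primitive elements, so Kharchenko's theorem applies (\cite{Kh}; see also \cite{An}). It gives an ordered set of iterated braided commutators $Y$, with heights $2\le H(Y)\le\infty$, such that:
\begin{itemize}
\item the ordered monomials with exponents less than the heights form a basis;
\item the braided commutator of $Y$ with a later generator is a polynomial in generators later than $Y$;
\item if $H(Y)$ is finite, then $Y^{H(Y)}$ is also such a polynomial, and $H(Y)$ is the order of $Q(\deg Y)$.
\end{itemize}
Filtering successively by exponents gives a twisted tensor product of algebras $\C[Y]$ and $\C[Y]/(Y^H)$.

For $\C[Y]/(Y^H)$, the spaces $\Tor_{2i}$ and $\Tor_{2i+1}$ lie in degrees $iH\deg Y$ and $(iH+1)\deg Y$. For $\C[Y]$, only $i=0$ occurs. It remains to prove two claims about generators of degree $\bd$ with $d_4>0$. First, only finitely many have $\val(\bd)<\frac12$. Second, $H\val(\bd)\ge1$ whenever the height $H$ is finite.

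\emph{Step 3: the exceptional degrees.} We have $e_i*e_i=0$ for $i\le3$, and $e_2*e_4=e_4*e_2$. So the words in an element of $\cB$ contain no $e_ie_i$ with $i\le3$, and they are permuted by swapping adjacent letters $e_2,e_4$. A semistable word with two different letters neither starts with $e_2$ nor ends with $e_4$. It follows that $d_2\le d_1+d_3$, which proves the first claim.

A finite height is $2$, $3$ or $6$, and requires $d_1+d_3>0$. The inequality $H\val(\bd)\ge1$ holds if $H(d_1+2d_3)\ge6$ or $d_4\ge1/\eta$. By the formula for $Q$, only the following cases remain, with $k=d_4<1/\eta$:
\begin{itemize}
\item[(a)] $H=3$ and $\bd=(1,1,0,k)$, where the only possible word is $e_4^ke_1e_2$;
\item[(b)] $H=2$ and $\bd=(1,0,0,k)$ or $(0,0,1,k)$, where it is $e_4^ke_1$ or $e_4^ke_3$;
\item[(c)] $H=2$ and $\bd=(2,1,0,k)$ with $k\equiv1\bmod3$, where all words end in $e_1e_2$.
\end{itemize}
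Each such $\bd$ is the first degree on its ray. Let $U$ be the part of $A_\br$ of degree $\bd$. A generator of height $H$ would give a nonzero element in the kernel of the multiplication $U^{\otimes H}\to\cB$. We show that this kernel is zero. (For (b), compare Heckenberger and Zheng \cite{HZ}.)

\emph{Step 4: injectivity.} In case (a), put $E=e_1e_2$, $\varpi=\omega^{-1}$ and $Q=Q(\bd)\in\{\varpi,\varpi^2\}$. Sum over the six orders of the factors. The coefficient of $e_4^{k+1}Ee_4^kEe_4^{k-1}E$ in $(e_4^kE)^{*3}$ is then
\[
(k+1)\big((1+Q)(\varpi^2+\varpi Q+Q^2)+k(\varpi^2+2\varpi Q+2\varpi Q^2+Q^3)\big).
\]
This equals $-3\varpi(k+1)^2$ or $-3\varpi k(k+1)$, which is not zero.

In cases (b) and (c), all words of $U$ end with the same letter, which occurs only once. Let $\Xi\in U\otimes U$ have product zero. Cut the words of the product after the first occurrence of that letter. The terms whose first part has degree $\bd$ show that $\Xi$ is symmetric, since $Q=-1$. The terms whose first part has degree $\bd+e_4$ then give $(\iota\otimes\partial)\Xi=0$. Here $\partial$ deletes an initial $e_4$ and kills the other words, and
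\[
\iota(W)=\sum_{W=W_1W_2}\big(\tilde b(\deg W_2,e_4)-1\big)W_1e_4W_2.
\]
The map $\iota$ is injective on $U$. Indeed, if $W$ has the maximal number $i$ of initial letters $e_4$ among the words of an element, then $e_4W$ occurs in the image with the factor $(i+1)(\omega^{d_3-d_1}-1)\ne0$. So $(1\otimes\partial)\Xi=0$, and by symmetry no word in $\Xi$ starts with $e_4$. This settles (b).

In case (c), a nonzero $\Xi$ must be a multiple of $W\otimes W$, with $W=e_1e_4^ke_1e_2\in\cB$. Suppose $k\ge4$. The word $e_1e_4^ke_1e_4^2e_1e_2e_4^{k-2}e_1e_2$ arises from exactly two shuffles in $W*W$. Its coefficient is a nonzero multiple of $\tilde b(e_1+e_2,e_1+2e_4)-1=\omega^{-1}-1$, so $W*W\ne0$.

Suppose $k=1$. The space $\cB$ is the image of the quantum symmetrizer. In the basis of words, it is therefore orthogonal to the relations of the Nichols algebra of the transposed bicharacter. One such relation is $[[[e_4,e_1],e_2],e_1]$, because the inner commutator maps to a multiple of the word $e_4e_1e_2$, and $\tilde b(e_1,e_4+e_1+e_2)=1$. This relation contains $W$, so $W\notin\cB$.
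\end{proof}

\subsection{Perverse Sheaves}

Let $\mathbb A^{\bd}$ be the space of quadruples of monic polynomials of degrees $\bd$. On the locus where $f_1f_2f_3f_4$ is square-free, $\mu(f_4)\prod_{i<j}\chi_{f_i}(f_j)^{m_{ij}}$ is the trace function of a rank one sheaf. Let $K_\bd$ be its intermediate extension, a perverse sheaf pure of weight $d$ \cite{BBD}.

Near a product of coprime quadruples, $K_{\bd+\bd'}$ is \'etale locally $K_\bd\boxtimes K_{\bd'}$, twisted by the Kummer sheaves of the resultants. Thus its trace function has the same twisted multiplicativity as the coefficients of $\cW$; see \cite{Sa}.

Let $\psi_1,\dots,\psi_4$ be characters modulo a square-free multiple $N$ of $T$. Restrict $K_\bd$ to the quadruples coprime to $N$, and twist by $\prod\psi_i(f_i)$. Extend by $Rj_*$ across the divisor $f_1f_2f_3(0)=0$, and then by zero to all of $\mathbb A^\bd$. Call the result $\cK_\bd$. It is perverse, since both open immersions are affine.

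\begin{lem}\label{sheaf}
The following hold with an absolute constant $C$, uniformly in $N$ and the $\psi_i$.
\begin{enumerate}
\item $\dim H_c^*(\cK_\bd)\le C^d2^{\deg N}$. The stalks of $K_\bd$ and $\cK_\bd$ at the origin have total dimension at most $C^d$.
\item $H^j_c(\cK_\bd)=0$ unless $j\le2\val(\bd)+O(1)$.
\item $\cK_\bd$ has weights at most $d+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Passage to $\C$.} Our sheaves are obtained from the same constructions on the space of ordered roots, by finite direct image and passage to an isotypic part. That space is stratified by the coincidences of the roots with each other and with the roots of $N$. Lift the roots of $N$ to the Witt vectors of $\overline\F_q$. The wonderful compactifications of the strata are smooth and proper over this ring, with relative normal crossings boundaries, and the sheaves are tame. So direct images along strata commute with specialization \cite[Th.\ finitude, Appendice]{SGA}, and hence so do intermediate extensions. We may therefore work over $\C$ to compute Betti numbers, dimensions of stalks, and composition factors supported at the origin.

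We use two results of Kapranov and Schechtman. First, let $\mathcal F$ be perverse on $\Sym^\bd\C$ and constructible for the coincidences of the points with each other and with $0$. Then
\[
E(\mathcal F)=R\Gamma_c(\Sym^\bd\mathbb R,\mathcal F)^\vee
\]
is concentrated in degree zero, so $E$ is exact \cite{KS1}. Second, $\bigoplus_\bd E(K_\bd)$ is the Nichols algebra $\cB$ \cite{KS2}. The product comes from bringing two horizontal lines together. Indeed, the $!$- and $*$-extensions give the shuffle and tensor algebras, the map between them is the symmetrizer, and $E$ preserves images.

\emph{The case $N=T$.} Push $\cK_\bd$ forward, with compact supports, by the imaginary part $\Sym^\bd\C\to\Sym^\bd\mathbb R$. A cell of the target records the degrees on successive horizontal lines, one of which is the real axis. By factorization, $\cN=\bigoplus E(\cK_\bd)$ is a $\cB$-bimodule, and the dual cellular complex is its two-sided bar complex. Thus
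\begin{equation}\label{bar}
H_c^j(\cK_\bd)^\vee=H_j\big(\C\otimes^L_\cB\cN\otimes^L_\cB\C\big)_\bd.
\end{equation}
Stalks at configurations containing $0$ have Euler characteristic zero. Cutting the real axis at $0$ therefore gives
\begin{equation}\label{dimN}
\dim\cN_\bd=\dim(\cB\otimes\cB)_\bd.
\end{equation}
Since $\dim\cB_\bd\le4^d$, the bar complex has dimension at most $C^d$. The same argument applies to the Verdier duals of $K_\bd$, and of $\cK_\bd$ when $d_4=0$. By the contracting scaling action, their compactly supported cohomology is dual to the stalks in (1). For $d_4>0$ the stalk of $\cK_\bd$ at the origin is zero. This proves (1) for $N=T$.

Filter $\cN$ by $d_4$. The graded pieces $\cN_k$ are $\cB_0$-bimodules. The complex $\C\otimes^L_{\cB_0}\cN_k\otimes^L_{\cB_0}\C$ is dual to $R\Gamma_c$ of $\cK_\bd$ on the locus where all roots of $f_4$ are real. We claim that it has no homology in positive degrees.

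Fix $f_4$ with $f_4(0)\ne0$ and with $k'$ distinct roots. On the fibre over $f_4$, the sheaf $\cK_\bd$ lies in perverse degrees at most $-k'$. We have a $*$-extension at $0$ and compact supports at $\infty$, and these commute by factorization. So the cohomology of the fibre is the ordinary cohomology of the affine space $\Sym^{(d_1,d_2,d_3)}(\mathbb P^1\setminus\{0\})$, with coefficients in perverse degrees at most $-k'$. By Artin's theorem it vanishes above degree $-k'$. The real polynomials $f_4$ of this type form a set of real dimension $k'$. This proves the claim.

Now write
\[
\C\otimes^L_\cB\cN_k\otimes^L_\cB\C=(\C\otimes^L_\cB\cB_0)\otimes^L_{\cB_0}\cN_k\otimes^L_{\cB_0}(\cB_0\otimes^L_\cB\C),
\]
and filter the homology of the outer factors by trivial modules. The claim, Lemma \ref{tor} and \eqref{bar} give (2) for $N=T$.

\emph{General $N$.} Join the nonzero roots of $N$ to infinity by disjoint arcs avoiding $0$. Their complement is homeomorphic to $\C$. Stratify by the degrees $\bd_1,\bd_2,\dots$ on the open arcs and the degree $\bd_0$ on the complement. A stratum contributes $\bigotimes_i\cB_{\bd_i}^\vee$, in degree zero, tensored with the cohomology for $N=T$ in degree $\bd_0$. Parts (1) and (2) follow after enlarging $C$.

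\emph{Weights.} Extension by zero preserves upper bounds for weights. By factorization it therefore suffices to treat $N=T$ and $d_4=0$, where there are finitely many twists. Away from the origin, $\cK_\bd$ is locally a twist of $\cK_{\bd'}\boxtimes K_{\bd-\bd'}$ with $\bd'<\bd$. So the excess of its weights over $d$ can exceed the excess in smaller degrees only through a composition factor supported at the origin. Such a factor contributes to $\cN_\bd$. By \eqref{dimN} and $\dim\cB_0<\infty$, this happens for only finitely many $\bd$. This proves (3).
\end{proof}

\subsection{Returning to Character Sums}

\begin{lem}\label{Wbound}
There is a power series $\Theta$ in $u_1^3,u_2^3,u_3^3$, depending only on $q$, with $\Theta(0)=1$, such that $\Theta$ and every $\Theta\cW$ converge on the polydisc $|u_i|\le q^{-1/2-\val(e_i)-\eta}$. On this polydisc, $\Theta\cW\ll|N|^\eta$.
\end{lem}

\begin{proof}
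Let $\cV$ be defined like $\cW$, with $(-1)^d$ times the trace function of $K_\bd$ as its untwisted coefficient. For $d\ge2$, the quadruples with a single common root form a stratum of dimension one. The stalks of $K_\bd$ there lie in degrees at most $-2$. By purity and Lemma \ref{sheaf}(1), the coefficient at $(P^{d_1},\dots,P^{d_4})$ is at most $C^dp^{d/2-1}$. If $c_0$ is large, the local factors of both $\cV$ and $\cW$ are therefore
\[
1+u_1+u_2+u_3-u_4+O(p^{-1-2\eta}).
\]
By \eqref{sieve}, it suffices to prove the lemma for $\cV$.

Fix characters modulo $N$, with $T\nmid N$. For $\lambda\in(\mathbb Z/3)^4$, let $\cV_\lambda$ be the series of modulus $NT$ with the additional twist $\prod\chi_T(f_i)^{\lambda_i}$. Let $\cV^*_\lambda$ be the series formed in the same way from the corresponding sheaves $\cK_\bd$. By the trace formula, Deligne's theorem \cite{De} and Lemma \ref{sheaf}, its coefficients are $O(C^d2^{\deg N}q^{d/2+\val(\bd)})$. Hence $\cV^*_\lambda\ll|N|^\eta$.

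Separating the powers of $T$ in each quadruple gives
\[
(\cV^*_\lambda)_\lambda=\Gamma\big(\psi_1(T)u_1,\psi_2(T)u_2,\psi_3(T)u_3\big)\,(\cV_\lambda)_\lambda.
\]
The matrix $\Gamma$ is built from the traces at the origin for the modulus $T$. It is independent of $N$, and $\Gamma(0)$ is the identity. Stalks of perverse sheaves lie in degrees at most $0$, so by Lemma \ref{sheaf} its coefficients are $O(C^dq^{d/2})$. Thus $\Gamma$ converges on the polydisc.

Let $\Theta$ be the product of $\det\Gamma$ over all rotations of the variables by cube roots of unity. Cramer's rule gives $\Theta\cV_\lambda\ll|N|^\eta$. This covers every modulus divisible by $T$. The other moduli follow by expanding the local factor at $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propC}]
Let $\xi_0=(\frac13-2\eta,\frac56+2\eta,\frac16+5\eta,\frac16+5\eta)$ and $\Theta_1=\Theta(1/(qx),xt,y)$. Let $x,y$ be near the circles given by $\xi_0$, and let $t,z$ lie in discs slightly larger than those given by $\xi_0$. Lemmas \ref{QW} and \ref{Wbound} show that $\Theta_1\cQ$ is holomorphic there, and that it is $O(|h|^{1/6+3\eta}|N|^{2\eta})$.

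At $\xi_0$ we have $\varkappa=\frac76+8\eta$. So the proof of Lemma \ref{compare}, with suprema in place of norms, gives $\Theta_1\Delta\cR\ll|h|^{1/6}|N|^{6\eta}$ on the same set.

We now remove $\Theta_1$. By Lemma \ref{fixedk}, the coefficient $\Phi_k(x,y,t)$ of $z^k$ in $\Delta\cR$ is holomorphic near the closed polydisc of $\xi_0$. The function $\Theta_1$ is not identically zero. So each point of the torus has a neighbourhood filled by small parallel discs on whose boundaries $\Theta_1$ is bounded away from zero. By the maximum principle and compactness, $\Phi_k$ is bounded on the torus by a constant times the supremum of $\Theta_1\Phi_k$ nearby. The constant depends only on $q$.

It follows that $\|\Delta\cR\|_{\xi_0+\eta}\ll|h|^{1/6}|N|^{6\eta}$. The first reflection in Lemma \ref{reflect} completes the proof.
\end{proof}

\section{The Sieve}\label{sec5}

\subsection{Continuation of the Generating Series}

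Define
\begin{gather*}
Z(u,v)=\sum_{\deg F\equiv1\bmod3}\mu^2(F)\cL(u,\chi_F)v^{\deg F},\\
\Delta_0=\big(1-(qv)^{12}\big)\big(1-q^4u^3v^3\big)\big(1-(q^3u^3v^4)^{12}\big).
\end{gather*}
Let $\Omega$ be the set of real pairs $(s,w)$ for which $\Delta_0Z$ converges absolutely when $|u|<q^{-s}$ and $|v|<q^{-w}$. This set is convex.

\begin{prop}\label{propZ}
The set $\Omega$ contains $(\frac54,\frac14)$. It contains $(s-a,w+a)$ for every $a\ge0$ when $(s,w)$ is one of
\[
(0,\tfrac{31}{42}),\quad(\tfrac1{10},\tfrac23),\quad(\tfrac14,\tfrac7{12}),\quad(\tfrac7{12},\tfrac5{12}),\quad(\tfrac56,\tfrac13).
\]
If $q\ge q_0$, it also contains $(\frac12,\frac13+20c_1/\log q)$.
\end{prop}

The first point is elementary. Without the condition on $\deg F$, the series $Z$ equals
\begin{equation}\label{direct}
\sum_fu^{\deg f}\,\frac{\cL(v,\chi_f)}{\cL(v^2,\overline\chi_f)}.
\end{equation}
By \eqref{FE}, \eqref{RH} and the maximum principle, $1-qv$ times the quotient is $O(|f|^{1/4+\epsilon})$ for $|v|\le q^{-1/4-\epsilon}$. Hence $(\frac54,\frac14)\in\Omega$.

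\subsection{Comparing Local Factors}

Put $x=1/(qu)$ and $t=quv$, so that $v=xt$. Let
\[
Y=\sum_FG_3(1,F)t^{\deg F}\cL(x,\overline\chi_F)=\tprod_PA_P,\qquad A_P=\frac1{1-x}+\fg t.
\]
Let $Y_1$ be the part of $Y$ whose degree in $t$ is $1$ modulo $3$. By \eqref{FE},
\begin{equation}\label{ZY}
Z(u,v)=\frac{qx}{\tau(\chi_3)}Y_1(x,t).
\end{equation}
We specialize the auxiliary series by setting
\begin{equation}\label{slice}
\nu=t^3/q,\qquad y=x\nu,\qquad z=xt^2.
\end{equation}

\begin{lem}\label{difference}
Under \eqref{slice},
\begin{multline*}
(1-\nu)(R_P-A_P)=\overline\fg z\nu d_0-\sum_{i\ge1}\nu^{i+1}x^id_i+(xt)^3\sum_{i\ge0}x^id_i\\
+\sum_{i\ge1}(1-\nu^{i+1})x^id_i(d'_{4i}-1).
\end{multline*}
\end{lem}

\begin{proof}
We have $(1-\nu)\sigma_i=(1-\nu^{i+1})x^i$. The last sum accounts for replacing $d'_{4i}$ by $1$ when $i\ge1$. Next, $d_0d'_0+\sigma_1d_1=1+x+\fg t+\overline\fg z\nu$, and \eqref{inv3} gives $(1-\nu)\overline\fg z\nu=\overline\fg z\nu d_0-\nu^2xd_1$. For $i\ge2$, \eqref{local} gives $(1-\nu)(\sigma_id_i-x^i)=x^i(t^3d_{i-3}-\nu^{i+1}d_i)$. Adding these identities proves the lemma.
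\end{proof}

\begin{proof}[Proof of Proposition \ref{propZ}]
Under \eqref{slice}, a pair $(s,w)$ corresponds to
\[
\alpha=1-s,\quad\beta=s+w-1,\quad\gamma=\alpha+2\beta,\quad\alpha'=\alpha+\kappa,\quad\text{where }\kappa=1+3\beta.
\]
Thus $|\nu|=q^{-\kappa}$. We use the following values, where $\delta=\alpha-\rho_3-4\rho_6$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ccccccc}
(s,w)&\beta&\gamma&\kappa&\rho&\rho_3&4\rho_6&\delta\\\hline
(0,31/42)&-11/42&10/21&3/14&0&8/21&1/21&4/7\\
(1/10,2/3)&-7/30&13/30&3/10&1/10&11/30&2/15&2/5\\
(1/4,7/12)&-1/6&5/12&1/2&1/4&1/3&1/6&1/4\\
(7/12,5/12)&0&5/12&1&1/2&1/4&1/6&0\\
(5/6,1/3)&1/6&1/2&3/2&1/2&1/6&0&0\\
(1/2,1/3)&-1/6&1/6&1/2&1/6&1/6&0&1/3
\end{array}
\]
The first five rows satisfy $\delta\ge\frac12-\rho$ and $\delta+\kappa\ge\frac12+\rho$. They are therefore admissible by Proposition \ref{propR}. The last row is Proposition \ref{propC}, and for it we take $\epsilon=c_1/\log q$.

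A \emph{block} at $P$ is an expression $c\,\bm\,d_ld'_j$, with $\bm$ a monomial, $l\equiv-\langle\bm,t\rangle$ and $j\equiv\langle\bm,z\rangle$ modulo $3$, and $j\in\{0,2,4\}$. Its \emph{cost} is $|c\,\bm|\,p^{l\rho_3+j\rho_6}$, multiplied by $p^\rho$ if $\langle\bm,x\rangle\ne0$.

Take a block at each $P\mid N$, and $R_P$ at the other primes. Up to a root of unity, their twisted product is $\prod_{P\mid N}c\,\bm$ times the series $\cR$ with
\[
\psi=\prod_{P\mid N}\chi_P^{\langle\bm,x\rangle},\qquad r=\prod_{P\mid N}P^l,\qquad r'=\prod_{P\mid N}P^j.
\]
By \eqref{adm}, $\Delta$ times this product is bounded by the product of the costs, up to the losses involving $\epsilon$.

Expand the terms in Lemma \ref{difference} into expressions $c\,\bm\,d_l$. They already satisfy the condition on $l$. By \eqref{inv6}, each is a sum of two blocks, times a convergent geometric series in $z^6/p$. The second block costs no more than the first, since every row satisfies $\frac12+\gamma\ge\rho+4\rho_6$. The terms in the four groups of the lemma thus have costs bounded by constants times
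\[
p^{-\frac12-\gamma-\kappa+\rho+4\rho_6},\qquad p^{-i\delta-(i+1)\kappa},\qquad p^{-3w-i\delta},\qquad p^{-i\delta-5\gamma+\rho}.
\]
These are all at most $1/p$, because every row satisfies
\[
\gamma+\kappa\ge\tfrac12+\rho+4\rho_6,\qquad\delta+2\kappa\ge1,\qquad w\ge\tfrac13,\qquad\delta+5\gamma\ge1+\rho.
\]
Division by $1-\nu$ is harmless, as $\kappa>0$.

Now increase $\alpha$ and $\beta$ by $10\epsilon$. The term of index $i$ gains at least $p^{-10\epsilon\max(i,1)}$, and loses at most $p^{(i+5)\epsilon}$ in \eqref{adm}. So the total cost of $A_P-R_P$ is $O(p^{-1-\epsilon})$. By \eqref{sieve}, $\Delta Y$ converges absolutely.

Every row has $\alpha'\ge1$, $\gamma\ge\frac16$ and $\min(\alpha,w)+4\gamma\ge1$. So $1-(qy)^{12}$ and the factors of $\Delta$ involving $z$ are invertible on the shifted polydisc. The remaining factors are $\Delta_0$ and $1-(qx)^{12}$. The last one can be removed, since the coefficients of $Y_1$ in $t$ are polynomials in $x$. The proposition follows from \eqref{ZY}; decreasing $|x|$ with $|t|$ fixed gives the points with $a>0$.
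\end{proof}

\section{Proof of Main Theorems}\label{sec6}

Let $u=q^{-s}$. Then $\mathcal S(s,g)$ is the coefficient of $v^n$ in $Z$. Inside the region of Proposition \ref{propZ}, the poles in $v$ lie on the circles $|v|=q^{-w}$ with
\[
w=1,\qquad w=\tfrac43-\Re s,\qquad w=\tfrac34(1-\Re s).
\]
The \emph{contribution} of a circle is minus the sum of the residues of $Zv^{-n-1}$ at the zeros of the corresponding factor of $\Delta_0$. It is meromorphic in $s$ on the strip where the circle lies inside the region. So it suffices to compute it on any open part of that strip.

\subsection{The Third Term}

\begin{lem}\label{third}
The third circle contributes $T_q(s,g)X^{3(1-s)/4}$ for $-\frac13<\Re s<\frac23$, wherever it lies inside the region.
\end{lem}

\begin{proof}
Since $\frac{31}{42}<\frac34$, we may take $\Re s$ negative and close to $0$. Regard $z$ and $\nu$ as independent variables, with $\nu$ pairing trivially with all monomials. Let $Y^\sharp=\tprod_PA_P^\sharp$, where
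\[
A_P^\sharp=d_0+\frac{(x^3-\overline\fg z)d_0+(x-\fg x^3t)d_1+x^2d_2}{(1-x^3)(1-\nu)}.
\]
By \eqref{inv3}, this becomes $A_P$ under \eqref{slice}.

Say that $x^It^Jz^K$ has type $(I+K,J+2K)$ modulo $3$, and use subscripts for the parts of given type. The substitution $T\mapsto\lambda T$, with $\lambda\in\F_q^*$, shows that $\sum\mu^2(F)\chi_F(f)$ over given degrees vanishes unless $3\mid\deg F\deg f$. Hence $Y_1$ is the specialization of $Y^\sharp_{0,1}$.

The series $Y^\sharp$ is a combination of terms $x^It^Jz^K\Psi_3(r;t)$ with $\deg r\equiv I+J$. In type $(0,1)$, the index $i$ of Lemma \ref{kubota} always satisfies $\deg r+1-2i\equiv-1$. Therefore
\begin{equation}\label{sharpFE}
Y^\sharp_{0,1}=\frac{(q-1)t^2}{1-qt^3}\widetilde Y_{0,1}+\frac{\tau(\chi_3)t(1-t^3)}{1-qt^3}\widetilde Y_{0,0}.
\end{equation}
Here $\widetilde Y$ is obtained by replacing $d_l(t)$ with $t^ld_l(1/t)$. Its pairings and types are computed with $(v,t^{-1},z)$ in the place of $(x,t,z)$.

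The terms of the local factor of $\widetilde Y$ which pair trivially with $v$ add up to
\[
\cE_P=1+\frac{v+v^2+x^3-(x^3+z/t+x^2/t)/p}{(1-x^3)(1-\nu)}.
\]
They pair trivially with each other, and they have types $(*,0)$. Put $\cE=\prod_P\cE_P$.

Suppose that $|v|,|t^{-1}|,|z|<q^{-1/2}$ and $|\nu|<1$. Locally uniformly, $\cE_P=1+v/(1-\nu)+O(p^{-1-\epsilon})$, and the other terms of the local factor are $O(p^{-1-\epsilon})$. Apply \eqref{sieve}. Every term with $N\ne1$ contains the product $\prod_{P\nmid N}\cE_P$ with $v$ twisted by a non-principal character $\psi$ modulo $N$. This is a bounded product times finitely many factors $\cL(v\nu^j,\psi)$, so it is $O(|N|^{\epsilon/2})$. Hence $\widetilde Y-\cE$ is holomorphic on this domain.

Let $\Pi=\prod_{j\ge0}(1-(qv\nu^j)^3)$. We have shown that the power series $(1-qt^3)\Pi Y^\sharp_{0,1}$ converges on the same domain. By decreasing $|t|$, we see that it converges whenever $|x|<q^{-1}$, $|v|,|z|<q^{-1/2}$ and $|\nu|<1$. If also $|t|>1$, then $\Pi\cE$ is holomorphic, and so is
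\[
\Pi\cdot\Big(Y^\sharp_{0,1}-\frac{\tau(\chi_3)t(1-t^3)}{1-qt^3}\cE_{0,0}\Big).
\]
By \eqref{sharpFE}, this function vanishes at the zeros of $\Pi$ when $|t|>q^{1/2}$. Fixing $v,z,\nu$ and varying $t$, we see that it vanishes at those zeros throughout the larger domain.

Now impose \eqref{slice}. For $-\frac13<\Re s<0$, the third circle lies in the larger domain. By \eqref{ZY}, and since $n\equiv1\bmod3$, its contribution is that of $qv\frac{1-t^3}{1-qt^3}\cE$. Near this circle,
\[
\cE=\frac{1-qv^3}{(1-qv)(1-qv\nu)}\prod_P\frac{(1-v\nu)\,\cE_P}{1+v+v^2},
\]
and the product converges absolutely. Since $qv\nu=v^4/x^3$, the poles are the four solutions of $v^4=q^{3s-3}$. At these points $x^3=v^4$, $t^3=1/v$ and $\nu=1/(qv)$. Substituting, we find that each contributes $\frac14\mathcal T(v)v^{-n}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

For the first circle, take $\Re s$ large and use \eqref{direct}. The only pole is $v=1/q$, and it comes from the cubes $f=f_3^3$. Its contribution is
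\[
\frac X{\zeta_q(2)}\sum_{f_3}|f_3|^{-3s}\prod_{P\mid f_3}\Big(1+\frac1{|P|}\Big)^{-1}=\frac{M_q(s)}{\zeta_q(2)}X.
\]

For the second circle, take $\Re s$ very negative. The residues of $Y_1$ at $t^3=1/q$ can then be computed for each power of $x$ separately, and only powers divisible by $3$ occur. Let $f$ be fixed, with $3\mid\deg f$, and let $n\equiv1\bmod3$. By \cite[Proposition 3.1]{DFL},
\[
\sum_{\deg F=n}\mu^2(F)G(\chi_F)\overline\chi_F(f)=\frac{\tau(\chi_3)}{q^{1/3}}\,\frac{\overline{G(\chi_{f_1})}}{|f_1|^{2/3}}\,\frac{q^{4n/3}}{\zeta_q(2)}\prod_{P\mid f}\Big(1+\frac1{|P|}\Big)^{-1}+O_f(q^n)
\]
if $f=f_1f_3^3$ with $f_1$ square-free. For other $f$ the sum is $O_f(q^n)$. By \eqref{ZY}, the second circle therefore contributes $S_q(s)X^{4/3-s}/\zeta_q(2)$. This circle lies inside the region for all $\Re s<1$, which gives the continuation of $S_q(s)$.

The graph of $\theta$ is the polygon through the six points of Proposition \ref{propZ} that are valid for all $q$. So, for $0<s<1$, we may move the contour to $|v|=q^{-\theta(s)-\epsilon}$, choosing $\epsilon$ to avoid the poles. The remaining integral is $O(X^{\theta(s)+\epsilon})$. If the third circle is crossed, Lemma \ref{third} gives its contribution. If it is not, the third term in \eqref{main} is absorbed by the error. For $s\ne\frac13$ the three circles are distinct, and \eqref{main} follows.

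Near $s=\frac13$, the sum of the first two contributions is a contour integral, so it is holomorphic in $s$. It equals
\[
\frac X{\zeta_q(2)}\Big(M_q(s)+q^{\frac13-s}S_q(s)\,q^{(1-3s)g}\Big).
\]
Since $M_q(s)=C_q/(1-q^{1-3s})+O(1)$, the value of the bracket at $s=\frac13$ is $C_qg+C'_q$, with $C'_q$ independent of $g$. This proves Theorem \ref{thm1}.

For $q\ge q_0$, we use instead the polygon through $(0,\frac{31}{42})$, $(\frac12,\frac13+20c_1/\log q)$ and $(\frac54,\frac14)$. The third circle is then crossed only for $s<\frac{13}{23}$, where Lemma \ref{third} applies. This proves Theorem \ref{thm2}, with $c=21c_1$. Corollary \ref{cor} is the case $s=\frac12$ of the two theorems. \qed

\begin{thebibliography}{MPPR}

\bibitem[An]{An} I. Angiono, \emph{A presentation by generators and relations of Nichols algebras of diagonal type and convex orders on root systems}, J. Eur. Math. Soc. 17 (2015).

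\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BDPW]{BDPW} J. Bergstr\"om, A. Diaconu, D. Petersen and C. Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.

\bibitem[BFS]{BFS} R. Bezrukavnikov, M. Finkelberg and V. Schechtman, \emph{Factorizable sheaves and quantum groups}, Lecture Notes in Math. 1691, Springer, 1998.

\bibitem[CM]{CM} G. Chinta and J. Mohler, \emph{Sums of $L$-functions over rational function fields}, Acta Arith. 144 (2010).

\bibitem[DFL]{DFL} C. David, A. Florea and M. Lal\'in, \emph{The mean values of cubic $L$-functions over function fields}, Algebra Number Theory 16 (2022), 1259--1326.

\bibitem[DM]{DM} C. David and P. Meisner, \emph{Expected values of cubic Dirichlet $L$-functions away from the central point}, arXiv:2305.15120.

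\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[Di04]{Di04} A. Diaconu, \emph{Mean square values of Hecke $L$-series formed with $r$-th order characters}, Invent. Math. 157 (2004).

\bibitem[Di19]{Di19} A. Diaconu, \emph{On the third moment of $L(\frac12,\chi_d)$ I: the rational function field case}, J. Number Theory 198 (2019).

\bibitem[DIPP]{DIPP} A. Diaconu, B. Ion, V. Pa\c sol and A. Popa, \emph{On the second moment and non-vanishing of central values of Hecke $L$-functions of $r$-th order characters}, arXiv:2607.27131.

\bibitem[ES]{ES} J. Ellenberg and M. Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, arXiv:2601.01242.

\bibitem[ETW]{ETW} J. Ellenberg, T. Tran and C. Westerland, \emph{Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.

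\bibitem[FHL]{FHL} S. Friedberg, J. Hoffstein and D. Lieman, \emph{Double Dirichlet series and the $n$-th order twists of Hecke $L$-series}, Math. Ann. 327 (2003).

\bibitem[Ha]{Ha} M. H. Hamdar, \emph{Hecke $L$-functions away from the central line}, Math. Ann. 394 (2026), article 74.

\bibitem[He]{He} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv. Math. 220 (2009).

\bibitem[HZ]{HZ} I. Heckenberger and Y. Zheng, \emph{Root multiplicities for Nichols algebras of diagonal type of rank two}, arXiv:1709.04202.

\bibitem[Hof]{Ho} J. Hoffstein, \emph{Theta functions on the $n$-fold metaplectic cover of $SL(2)$---the function field case}, Invent. Math. 107 (1992).

\bibitem[Hon]{Hong} Z. Hong, \emph{A secondary term in the first moment of cubic $L$-functions over function fields}, arXiv:2610.33505.

\bibitem[KS1]{KS1} M. Kapranov and V. Schechtman, \emph{Perverse sheaves over real hyperplane arrangements}, Ann. of Math. 183 (2016).

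\bibitem[KS2]{KS2} M. Kapranov and V. Schechtman, \emph{Shuffle algebras and perverse sheaves}, arXiv:1904.09325.

\bibitem[Kh]{Kh} V. Kharchenko, \emph{A quantum analog of the Poincar\'e--Birkhoff--Witt theorem}, Algebra and Logic 38 (1999).

\bibitem[Lu]{Luo} W. Luo, \emph{On Hecke $L$-series associated with cubic characters}, Compos. Math. 140 (2004).

\bibitem[Ma]{Ma} Z. Y. Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\F_q[t]$}, arXiv:2606.26440.

\bibitem[MPPR]{MPPR} J. Miller, P. Patzt, D. Petersen and O. Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.

\bibitem[Ne]{Ne} A. Negu\c t, \emph{Shuffle algebras for quivers and $R$-matrices}, J. Inst. Math. Jussieu 22 (2023).

\bibitem[OAI]{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re(s)>7/8$}, preprint, 2026.

\bibitem[Pa]{Pa} S. J. Patterson, \emph{Note on a paper of J. Hoffstein}, Glasgow Math. J. 49 (2007), 243--255.

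\bibitem[Sa]{Sa} W. Sawin, \emph{General multiple Dirichlet series from perverse sheaves}, J. Number Theory 262 (2024).

\bibitem[SGA]{SGA} P. Deligne et al., \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[SW]{SW} W. Sawin and I. Whitehead, \emph{Functional equations of axiomatic multiple Dirichlet series, Weyl groupoids, and quantum algebra}, arXiv:2507.08662.

\end{thebibliography}

\end{document}
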